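\documentclass{llncs}
\usepackage{amsmath,amssymb,fullpage}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Dom}{\mathcal{I}_U}
\newcommand{\wt}{\mathsf{wt}}
\newcommand{\ex}{\mathsf{ex}}
\newcommand{\Solve}{\mathsf{Solve}}
\newcommand{\SolveTW}{\mathsf{SolveCounter}}
\newcommand{\head}[1]{\medskip\noindent{\bf #1}}

\title{Exact Interval Analysis in Near-Quadratic Time}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\begin{document}
\maketitle

\begin{abstract}
Exact interval analysis asks for the least solution of a system of constraints over integer intervals, built from union, intersection with constants, negation, addition and multiplication. Since 2007 the best bound for $n$ constraints has been $O(n^3)$. Let $U$ be a given bound on the finite interval endpoints. We determine the exponent of the problem for all $U\le 2^{n^{o(1)}}$, assuming the Strong Exponential Time Hypothesis (SETH). First, we give an algorithm that runs in time $n^2\cdot\log^{O(1)}(n\cdot U)$. Second, we show that under SETH no algorithm runs in time $O(n^{2-\epsilon})$ for any $\epsilon>0$, even without multiplication, with $U=n^3$, and with treewidth bounded by a constant that depends only on $\epsilon$. Third, we show that constant-treewidth systems with no multiplication and no sums of two variables can be solved in $O(n\cdot\log n)$ time.
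\end{abstract}

\section{Introduction}

\head{Interval analysis.}
Interval analysis computes a lower and an upper bound for every integer variable at every location of a program. It is the original example of abstract interpretation~\cite{CC76,CC77}, and is used to remove array-bound checks and to rule out overflows. The program is translated to a system of monotone constraints over intervals. Every solution of the system is an invariant of the program, and the least solution is the most precise of them.

\head{Widening vs exact solutions.}
Plain fixpoint iteration may need one step for every value taken by a loop counter. The classical remedy is widening, which enforces fast convergence but may miss the least solution. \emph{Exact} interval analysis asks for the least solution itself.

\head{The algorithmic problem.}
The input consists of $n$ constraints and a number $U$. The constraints may use union, intersection with a constant interval, negation, addition and multiplication. Interval endpoints are either infinite or integers in $[-U,U]$, as in an analyzer that stores endpoints in machine words. If the finite endpoints of the least solution over all integer intervals lie in $[-U,U]$, then this is the solution computed. Some bound on the numbers is necessary for polynomial bit complexity, since repeated squaring creates endpoints with exponentially many digits.

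\head{Treewidth of constraint systems.}
Structured programs have control-flow graphs of constant treewidth~\cite{Thorup98}. If such a program has a constant number of variables, then its constraint system has constant treewidth too. It is natural to ask whether this makes the problem easier. We show that the answer depends on the arithmetic. We call a system a \emph{counter system} if it has no multiplication and every addition has a constant operand.

\begin{table}
\centering
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{|c|c|c|c|c|}
\hline
\multicolumn{4}{|c|}{General systems} & Constant-treewidth counter systems\\
\hline\hline
Iteration & \cite{LS07,GLRSSW09} & \textbf{Thm.~\ref{thm:main}} & \textbf{Thm.~\ref{thm:lower}} (SETH) & \textbf{Thm.~\ref{thm:tw}}\\
\hline
$O(n\cdot U)$ & $O(n^3)$ & $n^2\cdot\log^{O(1)}(n\cdot U)$ & no $O(n^{2-\epsilon})$ & $O(n\cdot\log n)$\\
\hline
\end{tabular}
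\medskip
\caption{Time bounds for exact interval analysis with $n$ constraints and endpoint bound $U$.}\label{tab:results}
\end{table}

\head{Previous results and our contributions.}
Table~\ref{tab:results} compares the known bounds with ours.

\smallskip\noindent{\em Previous results.}
Su and Wagner~\cite{SW05} gave the first polynomial-time algorithm for a general class of interval constraints. Gawlitza and Seidl~\cite{GS07} computed least solutions by strategy iteration. Leroux and Sutre~\cite{LS07} gave an acceleration-based algorithm that allows unrestricted multiplication and uses $O(n^3)$ arithmetic operations. Gawlitza et al.~\cite{GLRSSW09} later gave a simpler cubic algorithm. Roughly, the cubic bound comes from linearly many phases, each as expensive as a Bellman-Ford computation. To our knowledge, neither a subcubic algorithm with polylogarithmic dependence on $U$ nor a superlinear conditional lower bound was known. Near-linear algorithms for negative-weight shortest paths~\cite{BNW22,BCF23} do not directly speed up a phase, because a sum of two variables is a hyperedge rather than an edge.

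\smallskip\noindent{\em Our contributions.}
\begin{enumerate}
\item \emph{General systems.} We reduce the problem to $O(n\cdot\log n\cdot\log(n\cdot U))$ shortest-path computations on graphs of size $O(n)$. This gives total time $n^2\cdot\log^{O(1)}(n\cdot U)$ (Theorem~\ref{thm:main}).
\item \emph{A matching lower bound.} Under SETH the exponent $2$ is optimal. This holds already for multiplication-free systems of constant treewidth with $U=n^3$ (Theorem~\ref{thm:lower}).
\item \emph{Counter systems.} For counter systems of constant treewidth we give an $O(n\cdot\log n)$ algorithm (Theorem~\ref{thm:tw}). It also solves the energy problem with a bounded battery on constant-treewidth graphs (Corollary~\ref{cor:battery}).
\end{enumerate}
The operation count of the cubic algorithms is independent of $U$, whereas that of Theorem~\ref{thm:main} is not. Our bound is the smaller one whenever $\log U\le n^{1/2-\epsilon}$ for a fixed $\epsilon>0$. We do not obtain a subcubic bound independent of $U$. Like the cubic algorithms, we do not treat the intersection of two variables.

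\head{Technical contributions.}
\begin{enumerate}
\item \emph{Amortizing Newton steps.} Our algorithm repeatedly linearizes the system and solves the linearization by shortest paths. This is Newton's method over the max-plus semiring~\cite{HK99,EKL10}. We combine it with the acceleration of cycles up to an intersection bound, an idea from~\cite{SW05,LS07}. There are $O(n)$ phases, and the usual analysis allows linearly many Newton steps in each. Our main new ingredient is a near-linear bound for \emph{all phases together}. Logarithmically many consecutive steps reveal a part of the system that amplifies any further increase of one of its inputs beyond the range of the variables. Such parts can be reused only in a limited way, and we finish with a halving argument of the kind used for path compression~\cite{TvL84}.
\item \emph{Finding a variable that reaches its bound.} To decide which variable to accelerate, we adapt the highest-energy nodes of Chatterjee, Ibsen-Jensen and Pavlogiannis~\cite{CIP15} to nodes with individual upper bounds. For counter systems we also use their method of maintaining such nodes on a balanced tree decomposition.
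\item \emph{Simulating many queries by one fixpoint.} The lower bound evaluates one large expression on many inputs in turn, as in reductions for dynamic problems~\cite{AV14}. Each successful evaluation releases the next input. Inputs are encoded by points on a parabola, so that constantly many variables can carry them.
\end{enumerate}

\section{Definitions}\label{sec:defs}

\head{Intervals.}
Fix an integer $U\ge2$. The domain $\Dom$ consists of the empty set and all sets $\{t\in\Z: a\le t\le b\}$ with $a\in\{-\infty\}\cup[-U,U]$ and $b\in[-U,U]\cup\{\infty\}$. It is finite, contains $\Z$, and is closed under intersection. Negation, addition and multiplication of sets are taken elementwise.

\head{Interval systems.}
An \emph{interval system} is a list of $n$ constraints of the forms
\[
X\supseteq J,\quad X\supseteq Y\cap J,\quad X\supseteq -Y,\quad X\supseteq Y+J,\quad X\supseteq Y+Z,\quad X\supseteq Y\cdot Z,
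\]
where $X,Y,Z$ are variables, not necessarily distinct, and $J\in\Dom$ is a nonempty constant. Unions are expressed by several constraints on one variable, and nested expressions by auxiliary variables. A \emph{counter system} uses only the first four forms. A \emph{solution} assigns members of $\Dom$ to the variables so that all constraints hold. By monotonicity, the intersection of all solutions is a solution.

\head{Tree decompositions.}
A \emph{tree decomposition} of a graph is a tree of node sets, called \emph{bags}, such that both ends of each edge lie in a common bag, and the bags containing any one node form a nonempty subtree. Its \emph{width} is the maximum bag size minus one, and the \emph{treewidth} is the least possible width. The treewidth of an interval system is that of the graph joining any two variables that occur in a common constraint.

\begin{theorem}[\cite{Bod96,BH98}]\label{thm:decomp}
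Given an $n$-node graph of constant treewidth, one can compute in $O(n)$ time a rooted binary tree decomposition with constant width, $O(n)$ bags and height $O(\log n)$.
\end{theorem}

\head{Weighted graphs.}
Our weighted graphs are directed and may have loops and parallel edges. The weight $\wt(P)$ of a walk $P$ is the sum of its edge weights. We state the next result for maximum-weight paths, by negating the weights.

\begin{theorem}[\cite{BNW22,BCF23}]\label{thm:sssp}
Consider a graph with $m$ edges, integer weights in $[-W,W]$, and a source that reaches every node. A Las Vegas algorithm finds either a positive cycle or a tree of maximum-weight paths from the source, in expected time $O(m\cdot\log^2m\cdot\log(m\cdot W)\cdot\log\log m)$.
\end{theorem}

Logarithms are binary. Arithmetic on integers of $O(\log(n\cdot U))$ bits takes constant time, and space is counted in such integers.

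\head{The interval analysis problem.}
Given $U$ and an interval system, compute its least solution.

\section{Capped Systems}\label{sec:capped}

We first pass from intervals to their endpoints, in the manner of~\cite{GS07,LS07}. We then prove the lemma on which both of our algorithms rely.

\head{Capped systems.}
A \emph{capped system} with bound $M$ has integer variables $x_v$, each with a range $[\ell_v,h_v]\subseteq[-M,M]$. We call $h_v$ the \emph{cap} of $v$. All vectors below respect the ranges and are compared coordinatewise. The system has \emph{rules}
\[
\Gamma\ \Longrightarrow\ x_v\ge\min(h_v,f(x)).
\]
Here $v$ is the \emph{head}, and the \emph{guard} $\Gamma$ is a conjunction of $O(1)$ \emph{tests} $x_u\ge\theta$ with $|\theta|\le M$. The function $f$ is one of the following, where $|c|\le M$:
\begin{enumerate}
\item a \emph{constant} $c$;
\item a \emph{shift} $x_a+c$;
\item a \emph{sum} $x_a+x_b$;
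\item a \emph{product}, which is $x_ax_b$ with $\ell_a,\ell_b\ge2$, or $-x_ax_b$ with $h_a,h_b\le-2$.
\end{enumerate}
We call $a,b$ the \emph{arguments}, and allow $a=b$. Every such $f$ is monotone. Moreover, for $y\ge x$ and every argument $a$,
\begin{equation}\label{eq:slope}
f(y)-f(x)\ge y_a-x_a,\qquad\text{and for products}\qquad f(y)-f(x)\ge2(y_a-x_a).
\end{equation}
The \emph{size} of the system is the number of variables plus the number of rules. The vector $h$ is a solution, and solutions are closed under minimum, so there is a least solution $x^*$. A vector $x$ is \emph{sound} if $x\le x^*$. A variable $v$ is \emph{saturated} in $x$ if $x_v=h_v$.

\begin{lemma}\label{lem:reduction}
The interval analysis problem reduces in $O(n)$ time to finding the least solution of a capped system of size $O(n)$ with $M=U+1$. For a counter system of constant treewidth, all rules are constants or shifts, and the graph joining the head of each shift to its argument has constant treewidth.
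\end{lemma}
\begin{proof}
Encode a nonempty $X\in\Dom$ by the numbers $X^\sigma=\min(M,\sup(\sigma X))$ for $\sigma\in\{+,-\}$. Encode the empty set by $X^+=X^-=-M$. Write $\langle t\rangle=\max(-U,\min(M,t))$. For every nonempty $S\subseteq\Z$, we have $X\supseteq S$ iff $X^\sigma\ge\langle\sup(\sigma S)\rangle$ for both signs.

Introduce variables $X^+,X^-$ with range $[-M,M]$, and consider a constraint $X\supseteq S$. The set $S$ is nonempty iff $Y^+,Y^-\ge-U$ for every operand $Y$ and, when $S=Y\cap J$, also $Y^+\ge-J^-$ and $Y^-\ge-J^+$. Under this guard we add, for each $\sigma$, rules with head $X^\sigma$ for the constant $-U$ and for each term listed below. A condition attached to a term is added to its guard.
\begin{enumerate}
\item For $S=J$, $S=Y\cap J$ and $S=-Y$, the term is $J^\sigma$, $\min(Y^\sigma,J^\sigma)$ and $Y^{-\sigma}$, respectively.
\item For $S=Y+Z$, with $Z$ a variable or a constant, the terms are $Y^\sigma+Z^\sigma$; $M$ if $Y^\sigma\ge M$; and $M$ if $Z^\sigma\ge M$.
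\item For $S=Y\cdot Z$ and $\sigma=+$, the terms are $0$ if $Y^+,Y^-\ge0$; $0$ if $Z^+,Z^-\ge0$; and, for both signs $\tau$,
\[
Y^\tau Z^\tau\ \text{ if }Y^\tau,Z^\tau\ge1;\qquad
-\min(Y^\tau,-1)\cdot\min(Z^{-\tau},-1)\ \text{ if }Y^{-\tau},Z^\tau\ge1.
\]
These give the largest products with a zero factor, with factors of equal sign, and with factors of opposite sign. For $\sigma=-$, exchange $Y^+$ and $Y^-$.
\end{enumerate}
In each case the rules together require exactly $X^\sigma\ge\langle\sup(\sigma S)\rangle$.

It remains to bring the terms to the permitted forms. A subterm $\min(p,c)$ or $\max(p,2)$ becomes an auxiliary variable with range $[-M,c]$ or $[2,M]$, respectively, and one unguarded shift $p+0$. For $p,q\ge1$, the term $pq$ is the maximum of the terms $p$; $q$; and $\max(p,2)\cdot\max(q,2)$ if $p,q\ge2$. For $p,q\le-1$, the term $-pq$ is the maximum of the terms $-\min(p,-2)\cdot\min(q,-2)$; $p$ if $q\ge-1$; and $q$ if $p\ge-1$.

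The code of the least interval solution, extended by the least values of the auxiliary variables, satisfies all rules. Hence it is at least $x^*$. Conversely, the least interval solution is reached from the empty assignment by finitely many steps that replace some $X$ by the least member of $\Dom$ containing $X\cup S$. On codes, such a step only raises variables to values required by the rules, so it preserves soundness. Thus the code equals $x^*$.

For the last statement, replace $X$ by $X^+,X^-$ in every bag, and place the $O(1)$ variables used by each constraint in a new leaf bag.\qed
\end{proof}

\head{The linearization graph.}
Let $x$ be sound, and let $R$ be a set of rules whose guards hold at $x^*$. The nodes of the graph $H(x,R)$ are a source $z$ and the variables that are not saturated in $x$. Its edges are the following.
\begin{enumerate}
\item For every unsaturated $v$, there is an edge $z\to v$ of weight $x_v$.
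\item For every rule in $R$ with unsaturated head $v$ and function $f$, there is an edge $z\to v$ of weight $f(x)$.
\item If that rule is a shift or a sum, there is also an edge $a\to v$ of weight $f(x)-x_a$ for every unsaturated argument $a$.
\end{enumerate}
Put $x^*_z=0$. By soundness, monotonicity and~\eqref{eq:slope}, every edge $e$ from $u$ to $v$ satisfies
\begin{equation}\label{eq:edge}
x^*_v\ge\min(h_v,\ x^*_u+\wt(e)).
\end{equation}

\head{Peaks.}
Let $P$ be a walk in $H(x,R)$ through nodes $u_0,\dots,u_k$, with $k\ge1$, and let $p_j$ be the weight of its first $j$ edges. The \emph{excess} of $P$ is $\ex(P)=\max_{1\le j\le k}(p_j-h_{u_j})$. A node $u_j$ attaining the maximum is a \emph{peak} of $P$. Peaks are the highest-energy nodes of~\cite{CIP15}, with height measured relative to the caps.

\begin{lemma}\label{lem:peak}
Let $v$ be a peak of $P$.
\begin{enumerate}
\item If $P$ is closed and $\wt(P)>0$, then $x^*_v=h_v$.
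\item If $u_0=z$ and $\ex(P)\ge0$, then $x^*_v=h_v$.
\item If $u_0=z$ and $\ex(P)<0$, then $x^*_{u_k}\ge\wt(P)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $q_j=x^*_{u_j}-p_j$. By~\eqref{eq:edge} we have $q_j\ge\min(-\ex(P),q_{j-1})$, and so $q_j\ge\min(-\ex(P),q_0)$ for all $j$. In the first case $q_k=q_0-\wt(P)<q_0$, which forces $-\ex(P)<q_0$. In the second case $-\ex(P)\le0=q_0$. In both cases $q_j\ge-\ex(P)$ for all $j$, and at the peak this reads $x^*_v\ge h_v$. In the third case $q_k\ge q_0=0$.\qed
\end{proof}

\section{Interval Analysis for General Systems}\label{sec:general}

Throughout this section we fix a capped system of size $n\ge2$ and bound $M$.

\subsection{The algorithm}

\head{Algorithm $\Solve$.}
The algorithm maintains a sound vector $x$. Each round uses one linearization graph either to saturate a variable or to move to the least solution of the linearized rules. Start with $x=\ell$ and repeat the following round.
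\begin{enumerate}
\item Let $R$ be the set of rules whose guards hold at $x$. Apply Theorem~\ref{thm:sssp} to $H(x,R)$.
\item If a positive cycle is found, set $x_v\gets h_v$ for a peak $v$ of the cycle, and end the round.
\item Let $d_u$ be the maximum weight of a path from $z$ to $u$. If $d_u\ge h_u$ for some variable $u$ in the graph, set $x_v\gets h_v$ for a peak $v$ of the tree path to $u$, and end the round.
\item If $d_u=x_u$ for all unsaturated $u$, return $x$.
\item Set $x_u\gets d_u$ for all unsaturated $u$. We call such a round a \emph{Newton step}.
\end{enumerate}

A Newton step saturates no variable. Suppose that it leads from $x$ to $x'$, and consider a rule whose guard holds at $x$ and whose head $v$ is unsaturated. The edges of this rule give
\begin{equation}\label{eq:newton}
x'_v\ge f(x),\qquad\text{and for shifts and sums}\qquad x'_v\ge f(x)+x'_a-x_a\ \text{ for every argument }a.
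\end{equation}
For a saturated argument, the second inequality coincides with the first.

\begin{lemma}\label{lem:correct}
$\Solve$ terminates and returns $x^*$.
\end{lemma}
\begin{proof}
If $x$ is sound, then guards that hold at $x$ also hold at $x^*$. Steps 2, 3 and 5 preserve soundness by the three parts of Lemma~\ref{lem:peak}. Since $d_u\ge x_u$, every round but the last increases $x$, so the algorithm terminates. In the last round, every rule in $R$ with unsaturated head $v$ has $f(x)\le d_v=x_v$. Hence $x$ is a sound solution, and so $x=x^*$.\qed
\end{proof}

\subsection{The number of rounds}

\head{Events and runs.}
An \emph{event} is a round that saturates a variable or makes the guard of some rule true for the first time. There are at most $n$ events. A \emph{run} is a maximal sequence of consecutive Newton steps that are not events, so there are at most $n+1$ runs. All vectors $x^0,x^1,\dots$ of a run have the same saturated variables and satisfy the same guards.

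\head{Updates and parents.}
Fix a run. An \emph{update} is a pair $(v,j)$ with $x^j_v>x^{j-1}_v$, and $j$ is its \emph{level}. Every step has at least one update. Consider an update $(v,j)$ with $j\ge2$, and the edge $u\to v$ in the tree computed in step $j$. Since $v$ increased, this edge comes from a rule. Let $f$ be the function of that rule. We define the \emph{parents} of $(v,j)$, with multiplicity, as follows.
\begin{enumerate}
\item Suppose that $(u,j)$ is an update. Then $f$ is a shift or a sum, and
\[
x^j_v=f(x^{j-1})+x^j_u-x^{j-1}_u.
\]
The only parent is $(u,j)$.
\item Otherwise $u$ is the source or an unchanged variable, and $x^j_v=f(x^{j-1})>x^{j-1}_v$. Compare this with~\eqref{eq:newton} for step $j-1$. It follows that $f$ is neither a constant nor a shift. If $f$ is a sum $x_a+x_b$, then both arguments increased in step $j-1$, and the parents are $(a,j-1)$ and $(b,j-1)$. If $f$ is a product, then some argument $a$ increased in step $j-1$, and the parents are two copies of $(a,j-1)$.
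\end{enumerate}
Thus an update has either one parent on its own level or two parents on the previous level. Parents of the first kind follow a tree, so the parent relation is acyclic. The next lemma shows that later increases propagate along this relation.

\begin{lemma}\label{lem:transfer}
Let $(v,j)$ be an update with $j\ge2$. Consider any Newton step from $y$ to $y'$, where $y\ge x^{j-1}$ and $v$ is unsaturated in $y$.
\begin{enumerate}
\item If the parent of $(v,j)$ is $(u,j)$, then $y'_v-x^j_v\ge y'_u-x^j_u$.
\item If its parents are $(a,j-1)$ and $(b,j-1)$, then $y'_v-x^j_v\ge(y_a-x^{j-1}_a)+(y_b-x^{j-1}_b)$.
\end{enumerate}
\end{lemma}
\begin{proof}
The guard of the rule that defines the parents holds at $y$, so~\eqref{eq:newton} applies to this rule. In the first case, \eqref{eq:newton} and~\eqref{eq:slope} give
\[
y'_v\ \ge\ f(y)+y'_u-y_u\ \ge\ f(x^{j-1})+y'_u-x^{j-1}_u\ =\ x^j_v+y'_u-x^j_u.
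\]
In the second case $y'_v-x^j_v\ge f(y)-f(x^{j-1})$. This is the claim for a sum, and it implies the claim for a product by~\eqref{eq:slope}.\qed
\end{proof}

Let $K$ be the least integer with $2^K>2nM$. Across $K$ levels, some increase is amplified by more than the length of any range.

\begin{lemma}\label{lem:amplify}
For every update $(v,j)$ with $j>K$, there are an update $(s,j-K)$ and a nonempty set $B$ of variables, each updated in one of the steps $j-K+1,\dots,j$, with the following property. Let $y^0,\dots,y^K$ be the vectors of any $K$ consecutive Newton steps, where $y^0\ge x^j$ and no variable of $B$ is saturated in $y^0$. Then
\begin{enumerate}
\item $y^0_s=x^{j-K}_s$; and
\item if $y^0_u>x^j_u$ for some $u\in B$, then $y^K_v>x^j_v$.
\end{enumerate}
\end{lemma}
\begin{proof}
Follow parents from $(v,j)$ in all possible ways, stopping on first reaching level $j-K$. Counted with multiplicity, this gives exactly $2^K$ paths. Some update $(s,j-K)$ is therefore the end of at least $2^K/n>2M$ of them. Let $B$ consist of the variables of all updates on these paths with level above $j-K$.

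For an update $(u,i)$ on the paths, put $e(u,i)=y^{i-j+K}_u-x^i_u$. This is a nonnegative integer, because $y^0\ge x^j$. The variables of $B$ stay unsaturated in $y^0,\dots,y^K$. By Lemma~\ref{lem:transfer}, for $i>j-K$ the value $e(u,i)$ is at least the sum of the values of its parents.

If $e(s,j-K)\ge1$, it follows that $e(v,j)>2M$. This is impossible, which proves the first item. For the second, $u$ has an update $(u,i)$ on one of the paths, and $e(v,j)\ge e(u,i)\ge y^0_u-x^j_u>0$.\qed
\end{proof}

\head{Blocks.}
In every run, skip the first step and divide the remaining steps into \emph{blocks} of $K$ consecutive steps, leaving fewer than $K$ steps at the end. Number the blocks of all runs $1,\dots,N$ in order of time. Let $\bar x^t$ be the vector at the end of block $t$.

We assign to each block $t$ a variable $v_t$ that is updated in its last step, and a set $B_t$. We do so backwards through each run. In the last block of the run, the choice of $v_t$ is arbitrary. Given $v_t$, apply Lemma~\ref{lem:amplify} to its update in the last step of block $t$. Set $B_t=B$ and, if block $t-1$ belongs to the same run, set $v_{t-1}=s$.

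For a variable $u\in B_t$, let $D(u)$ be the last block in which $u$ is unsaturated. Let $u_t$ minimize $D$ over $B_t$, and define the \emph{remaining life} of block $t$ as
\[
r_t=D(u_t)-t+1\ \in\ [1,N].
\]
Call block $t$ \emph{inner} if blocks $t+1$ and $t+2$ exist and belong to the same run as $t$.

\begin{lemma}\label{lem:life}
If $t<t'$ are inner blocks with $u_t=u_{t'}$, then $r_{t+1}+r_{t'}<r_t$.
\end{lemma}
\begin{proof}
We first show that some variable of $B_t\cup B_{t+1}$ is saturated in the run of $t'$. Suppose that none is. The variable $u_t$ increases during block $t'$, so $\bar x^{t'}_{u_t}>\bar x^t_{u_t}$. Apply the second item of Lemma~\ref{lem:amplify} for block $t$ to the steps of block $t'+1$. It gives
\[
\bar x^{t'+1}_{v_t}>\bar x^t_{v_t}.
\]
Now apply the first item for block $t+1$ to the steps of block $t'+2$. Here $s=v_t$, so it gives $\bar x^{t'+1}_{v_t}=\bar x^t_{v_t}$, a contradiction.

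Hence some $u\in B_t\cup B_{t+1}$ has $D(u)<t'$. It does not lie in $B_t$, where the minimum of $D$ is $D(u_t)\ge t'$. Therefore $D(u_{t+1})<t'$, and
\[
r_{t+1}=D(u_{t+1})-t<t'-t=r_t-r_{t'}.
\]
This is the claimed inequality.\qed
\end{proof}

\begin{lemma}\label{lem:rounds}
$\Solve$ performs $O(n\cdot\log n\cdot\log(n\cdot M))$ rounds.
\end{lemma}
\begin{proof}
We show that $N=O(n\cdot\log n)$, assuming $N\ge1$. Call a block $t$ \emph{terminal} if it is not inner, or if no later inner block $t'$ has $u_{t'}=u_t$. There are at most $2(n+1)+n$ terminal blocks, and block $N$ is one of them.

For any other block $t$, let $t'$ be the next inner block with $u_{t'}=u_t$. By Lemma~\ref{lem:life}, both $r_{t'}$ and $r_{t+1}$ are smaller than $r_t$, and at least one of the following holds.
\begin{enumerate}
\item $r_{t'}<r_t/2$. The remaining life decreases along the inner blocks that share a variable $u_t$. So this case occurs at most $\log N$ times for each variable.
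\item $r_{t+1}<r_t/2$. The remaining life decreases from each non-terminal block to the next block. So this case occurs at most $\log N$ times in each maximal sequence of consecutive non-terminal blocks. Each such sequence is followed by a terminal block.
\end{enumerate}
Altogether $N\le(3n+2)(1+\log N)+n\log N$, which implies $N=O(n\cdot\log n)$.

Each run has at most $K$ steps outside its blocks. Adding the events and the final round, the number of rounds is at most $K\cdot(N+n+1)+n+1$.\qed
\end{proof}

Each linearization graph has $O(n)$ edges with weights of magnitude $O(M^2)$. Apart from the call to Theorem~\ref{thm:sssp}, a round takes $O(n)$ time. Lemmas~\ref{lem:reduction}, \ref{lem:correct} and~\ref{lem:rounds} now yield our main result.

\begin{theorem}\label{thm:main}
The interval analysis problem with $n$ constraints and bound $U$ reduces deterministically to $O(n\cdot\log n\cdot\log(n\cdot U))$ negative-weight shortest-path computations, on graphs with $O(n)$ edges and weights of magnitude $O(U^2)$. In particular, a Las Vegas algorithm solves it in expected time
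\[
O\big(n^2\cdot\log^3n\cdot\log^2(n\cdot U)\cdot\log\log n\big).
\]
\end{theorem}

\section{A Quadratic Lower Bound}\label{sec:lower}

We now show that the exponent in Theorem~\ref{thm:main} is optimal under SETH, which we assume for bounded-error randomized algorithms.

\head{The orthogonal vectors problem.}
Given $a_1,\dots,a_N,b_1,\dots,b_N\in\{0,1\}^d$, decide whether some $a_t$ is orthogonal to some $b_j$. Under SETH, for every $\delta>0$ there is a constant $c$ such that this problem has no $O(N^{2-\delta})$ algorithm for $d=\lceil c\log N\rceil$~\cite{Wil05,IPZ01}. We may assume that no $b_j$ is the zero vector.

\head{Patterns and stages.}
Fix $\gamma\in(0,1/4]$, and let $g=\lceil\gamma\log N\rceil$, $m=2^g$ and $k=\lceil c/\gamma\rceil+1$. Pad the vectors with zeros and divide their coordinates into $k$ groups of size $g$. Identify the \emph{patterns} $\{0,1\}^g$ with the integers $1,\dots,m$. Let $\alpha_q(t)$ be the pattern of $a_t$ in group $q$.

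The system has $2k+1$ \emph{input variables} $S,P_1,\dots,P_k,Q_1,\dots,Q_k$. Their \emph{values at stage} $t$ are
\[
S(t)=tm^2,\qquad P_q(t)=tm^2+\alpha_q(t),\qquad Q_q(t)=tm^2-\alpha_q(t)^2.
\]
All of these increase with $t$.

\head{The expression.}
For every $j$, every group $q$, and every pattern $\beta$ that shares a $1$ with $b_j$ in group $q$, add the constraint
\begin{equation}\label{eq:term}
Z_j\ \supseteq\ 2\beta\cdot P_q+(2m+1-2\beta)\cdot S+Q_q+\{-\beta^2\}.
\end{equation}
Here multiplication by a positive constant stands for $O(g)$ additions, by repeated doubling. Finally add $T\supseteq Z_1+\dots+Z_N$. Every constraint is split into the basic forms using fresh auxiliary variables. We call this acyclic part of the system the \emph{expression}. Let $\theta_t=N\cdot(2m+2)\cdot tm^2$.

\begin{lemma}\label{lem:stage}
If every input variable $W$ equals $(-\infty,W(t)]$, then the expression evaluates to $T=(-\infty,\tau]$ for some $\tau\le\theta_t$. Equality holds iff $a_t$ is orthogonal to no $b_j$.
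\end{lemma}
\begin{proof}
The right-hand side of~\eqref{eq:term} is unbounded below, and its upper endpoint is
\[
(2m+2)\cdot tm^2-(\alpha_q(t)-\beta)^2.
\]
Thus the upper endpoint of $Z_j$ is at most $(2m+2)\cdot tm^2$, with equality iff $a_t$ and $b_j$ share a $1$ in some group. Sum over $j$.\qed
\end{proof}

\head{The feedback.}
Introduce variables $G_1,\dots,G_N$. For every input variable $W$, add
\begin{align*}
W&\supseteq(-\infty,W(1)],\\
G_t&\supseteq T\cap[\theta_t,\theta_t] &&\text{for }1\le t\le N,\\
W&\supseteq G_t+(-\infty,\ W(t+1)-\theta_t] &&\text{for }1\le t<N.
\end{align*}
The whole system has $n$ constraints, where $n\ge N$ and $n=O(N^{1+\gamma}\log N)$. Its finite constants, and the finite endpoints that arise in Lemma~\ref{lem:stage}, have magnitude $O(N^2m^3)=O(N^{11/4})$. For large $N$ we may therefore take $U=n^3$.

\begin{lemma}\label{lem:ov}
The system has treewidth at most $2k+4$. In its least solution, $G_N$ is empty iff there is an orthogonal pair.
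\end{lemma}
\begin{proof}
Delete the input variables and $T$. Each $G_t$ becomes isolated. Every other variable is an operand of exactly one constraint, and the expression is acyclic. Hence what remains is a forest of constraints with at most three variables each, and has treewidth at most $2$. Adding the $2k+2$ deleted variables to every bag proves the first claim.

Suppose that there is no orthogonal pair. We show by induction on $t$ that $\theta_t\in G_t$ in every solution. By the initial constraints if $t=1$, and by the induction hypothesis otherwise, every input variable $W$ contains $(-\infty,W(t)]$. Lemma~\ref{lem:stage} and monotonicity give $\theta_t\in T$, and so $\theta_t\in G_t$.

Conversely, suppose that $a_t$ is orthogonal to some $b_j$. Set every input variable $W$ to $(-\infty,W(t)]$, and evaluate the expression. Set $G_i=\{\theta_i\}$ for $i<t$, and $G_i=\emptyset$ for $i\ge t$. By Lemma~\ref{lem:stage}, $T$ contains no $\theta_i$ with $i\ge t$. Since the stage values increase, this assignment is a solution. Hence $G_N$ is empty in the least solution.\qed
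\end{proof}

\begin{theorem}\label{thm:lower}
Assume SETH. For every $\epsilon>0$ there is a constant $w$ such that interval analysis cannot be solved in $O(n^{2-\epsilon})$ time on systems of treewidth at most $w$. This holds even if $U=n^3$, there is no multiplication or negation, and the task is only to decide whether one given variable is empty.
\end{theorem}
\begin{proof}
We may assume $\epsilon\le1$. Choose $c$ for $\delta=\epsilon/3$, and let $\gamma=\epsilon/4$ and $w=2k+4$. The system above can be built in $O(N^{1+\gamma}\log N)$ time. By Lemma~\ref{lem:ov}, an $O(n^{2-\epsilon})$ algorithm would solve the orthogonal vectors problem in time $O(N^{2-\epsilon/2}\log^2N)=O(N^{2-\delta})$.\qed
\end{proof}

\section{Counter Systems of Constant Treewidth}\label{sec:tw}

The reduction of Section~\ref{sec:lower} relies on sums of two variables. We now show that for counter systems, constant treewidth gives a near-linear algorithm. By Lemma~\ref{lem:reduction}, it suffices to consider a capped system of size $n$ whose rules are constants and shifts, and whose shifts form a graph of constant treewidth. For such rules the linearization is exact, so no Newton steps are needed. Instead we maintain one graph under edge updates.

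\head{Walk summaries.}
Besides the source $z$, our graphs have a sink $\bot$ with $h_\bot=\infty$. The \emph{summary} of a nonempty walk consists of its weight, its excess, a peak and its last edge. Since
\[
\ex(P_1\circ P_2)=\max\big(\ex(P_1),\ \wt(P_1)+\ex(P_2)\big),
\]
the summary of a concatenation is computed in constant time from the summaries of its parts. The next lemma follows the local-distance method of~\cite{CGIP15,CIP15}.

\begin{lemma}\label{lem:dynamic}
Consider a changing graph with $O(n)$ edges and weights of magnitude $O(M)$, in which every edge leaves $z$, enters $\bot$, or leads from the argument of a shift to its head. With $O(n)$ space and $O(\log n)$ time per edge insertion or deletion, we can maintain the summary of
\begin{enumerate}
\item a closed walk of positive weight, if there is one; and
\item otherwise, a maximum-weight walk from $z$ to $\bot$, if there is one.
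\end{enumerate}
Initialization with no edges takes $O(n)$ time.
\end{lemma}
\begin{proof}
Apply Theorem~\ref{thm:decomp} to the graph of the shifts, and add $z$ and $\bot$ to every bag. Assign each ordered pair that can carry an edge to one bag containing it. Keep the parallel edges of each pair in a balanced search tree, ordered by weight.

For every bag $B$ and all $u,v\in B$, we store the summary of at most one walk $L_B(u,v)$ from $u$ to $v$. To compute it, start with the heaviest of the $u$-to-$v$ walks stored in the children and the $u$-to-$v$ edges assigned to $B$. Then, for each $s\in B$ in turn, simultaneously replace every $L_B(u,v)$ by $L_B(u,s)\circ L_B(s,v)$ if the latter is heavier. A missing walk has weight $-\infty$.

We claim that $L_B(u,v)$ is at least as heavy as every simple path from $u$ to $v$, or simple cycle if $u=v$, whose edges are assigned in the subtree of $B$. Cut such a path at its nodes in $B$. A node outside $B$ occurs in the subtree of at most one child. Hence each piece is either an edge assigned to $B$, or has all its edges assigned in the subtree of one child. In the latter case its ends lie in the bag of that child. By induction, the initial entries are at least as heavy as the pieces. The replacements are those of the Floyd-Warshall algorithm, which proves the claim.

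Suppose that there is a positive closed walk, and hence a positive simple cycle. The bags that meet this cycle form a subtree. By the claim, its topmost bag stores a positive closed walk. We let every bag keep a pointer to one such walk in its subtree, if there is any. If there is no positive closed walk, the claim shows that the root stores a maximum-weight walk from $z$ to $\bot$.

An update affects one search tree and the $O(\log n)$ bags on one path to the root. Each bag is recomputed in constant time. The length of the stored walks grows by at most a constant factor per level, so it is $n^{O(1)}$. Thus all finite numbers have $O(\log(n\cdot M))$ bits.\qed
\end{proof}

\head{Algorithm $\SolveTW$.}
The algorithm maintains a sound vector $x$, initially $\ell$, and a set of \emph{confirmed} tests, initially empty. Confirmed tests are known to hold at $x^*$. Let $R$ be the set of rules all of whose tests are confirmed. To \emph{saturate} $v$, we set $x_v\gets h_v$ and confirm all tests $x_v\ge\theta$ with $\theta\le h_v$. This is the only way in which $x$ changes.

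We use Lemma~\ref{lem:dynamic} to maintain $H(x,R)$ together with the following edges into $\bot$. Every unsaturated variable $u$ has a \emph{cap edge} $u\to\bot$ of weight $-h_u$. It also has a \emph{test edge} $u\to\bot$ of weight $-\theta$ for each unconfirmed test $x_u\ge\theta$. Repeat the following.
\begin{enumerate}
\item If there is a positive closed walk, saturate its peak.
\item Otherwise, suppose that the maintained walk $P$ from $z$ to $\bot$ has $\wt(P)\ge0$. If $\ex(P)\ge0$, saturate its peak. If $\ex(P)<0$, confirm the test of its last edge.
\item If neither case applies, return the following vector $d$. For saturated $u$, let $d_u=h_u$. For unsaturated $u$, let $d_u$ be the maximum weight of a walk from $z$ to $u$.
\end{enumerate}

\begin{lemma}\label{lem:twcorrect}
$\SolveTW$ returns $x^*$ after $O(n)$ iterations.
\end{lemma}
\begin{proof}
Step 1 preserves soundness by Lemma~\ref{lem:peak}. In step 2, let $P'$ be $P$ without its last edge, and let $u$ be the last node of $P'$. The walks $P$ and $P'$ have the same excess and the same peaks. If the excess is nonnegative, Lemma~\ref{lem:peak} justifies the saturation. Otherwise $\wt(P')<h_u$, so the last edge of $P$ is not a cap edge. It therefore belongs to a test $x_u\ge\theta$, and Lemma~\ref{lem:peak} gives $x^*_u\ge\wt(P')\ge\theta$. Every iteration but the last saturates a new variable or confirms a new test, so there are $O(n)$ iterations.

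In step 3, all walks from $z$ to $\bot$ are negative. The cap edges show that $d_u<h_u$ for all unsaturated $u$. Hence every walk from $z$ has negative excess, and $x\le d\le x^*$ by Lemma~\ref{lem:peak}. Every unconfirmed test fails at $d$: for unsaturated variables this follows from the test edges, and for saturated variables from the definition of saturating. So all rules outside $R$ have false guards at $d$. A rule in $R$ holds at $d$ either because its head is saturated or because of its edges. Thus $d$ is a solution, and $d=x^*$.\qed
\end{proof}

\begin{lemma}\label{lem:twtime}
$\SolveTW$ uses $O(n\cdot\log n)$ time and $O(n)$ space.
\end{lemma}
\begin{proof}
For each rule we count its unconfirmed tests. The edges of a rule change only when it enters $R$, when its head is saturated, and when its argument is saturated. Every other edge is inserted once and deleted at most once. This gives $O(n)$ updates in total, all of which can be found through incidence lists.

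To compute $d_u$ in step 3, temporarily insert an edge $u\to\bot$ of weight $M$. All other walks from $z$ to $\bot$ are negative, while $d_u+M\ge0$. So the reported weight is $d_u+M$. This takes $O(n)$ further updates, and Lemma~\ref{lem:dynamic} gives the bounds.\qed
\end{proof}

Together with Lemma~\ref{lem:reduction}, these two lemmas prove the following theorem.

\begin{theorem}\label{thm:tw}
The interval analysis problem for counter systems with $n$ constraints and constant treewidth can be solved deterministically in $O(n\cdot\log n)$ time and $O(n)$ space.
\end{theorem}

\head{Energy with a bounded battery.}
In this problem~\cite{BFLMS08,DKTZ23} we are given a weighted graph, a capacity $C$, and a start node with an initial charge in $[0,C]$. An edge $e$ can be traversed with charge $c$ if $c+\wt(e)\ge0$, and the charge then becomes $\min(C,c+\wt(e))$. Positive cycles are allowed.

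Give every node a variable with range $[-1,C]$, where $-1$ means unreachable. Add a constant rule for the start node. For every edge $e=(u,v)$, add the rule
\[
x_u\ge\max(0,-\wt(e))\ \Longrightarrow\ x_v\ge\min(C,\ x_u+\wt(e)).
\]
Every nonnegative value produced by iterating these rules is the charge of some feasible walk. By induction on walks, every solution bounds the charge of all feasible walks. Hence Lemmas~\ref{lem:twcorrect} and~\ref{lem:twtime} give the following.

\begin{corollary}\label{cor:battery}
In an $n$-node weighted graph of constant treewidth without parallel edges, the maximum charge with which each node can be reached under a bounded battery can be computed with $O(n\cdot\log n)$ arithmetic operations.
\end{corollary}

\end{document}
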